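# Side-channel-secure quantum key distribution beyond the repeaterless bound over an untrusted star network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measurement-device-independent quantum key distribution (MDIQKD) network needs no trust in its relay, but it relies on accurately characterized sources. Existing two-state protocols that also tolerate source side channels have key rates at most quadratic in the user-to-relay transmittance η. Here, we construct a star network with independent, uncharacterized pulses, assuming only a lower bound on the fidelity between each user's two states. The users encode a bit in the sum of a block of binary pulses, and the relay adds the block coherently before detection. For any fixed positive fidelity, the key rate is Ω(η/ln²(1/η)) per pulse, with composable security against coherent attacks. This is within a polylogarithmic factor of the capacity with perfect sources. Three-pulse blocks already give a rate of order η^{3/2} and beat the repeaterless bound. We also prove that two-state protocols whose relay measures time slots separately cannot beat the quadratic scaling.

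---

MDIQKD [1,2] lets many users share detectors that may be controlled by the eavesdropper, Eve. Tang *et al.* [3] operated the first such network, with three users switched to one relay. Its security rests on correctly prepared decoy and encoding states, and its key rate scales as η². Twin-field and mode-pairing protocols [4–6] have since reached a rate proportional to η. They beat the repeaterless bound −log₂(1−η²) [7] and match the scaling of the single-relay capacity −log₂(1−η) [8]. They too need characterized sources.

Source side channels have been treated in two ways. Side-channel-secure protocols [9–12] use two states and need only bounds on their vacuum probabilities, but their rates are O(η²). Other proofs allow each state to deviate from a reference state by a small amount [13,14]. For a fixed deviation, the key then vanishes at finite loss, because Eve can keep only the pulses whose settings she has learned [14]. Round-robin and differential-phase-shift protocols tolerate poorly characterized sources by spreading the key over several pulses [15,16], but they trust the receiver. We know of no earlier protocol that beats the repeaterless bound with an untrusted relay and two uncharacterized states.

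Here, we give such a protocol. The network has the star topology of ref. 3, with a switch and two shared detectors. In each session the relay serves two users, Alice and Bob, and all other users are counted as part of Eve.

For each pulse l, a user chooses a sign $x_l=\pm1$. We assume that everything leaving the laboratory, including all side channels, is in a product state $\bigotimes_l\varrho_{l,x_l}$ with

$$\big\|\sqrt{\varrho_{l,+}}\sqrt{\varrho_{l,-}}\big\|_1\ge c>0. \tag{1}$$

The states may be mixed, infinite-dimensional, different for each l, and chosen in advance by Eve. As usual, the users' classical processing is private and their public channel is authenticated. Laser pulses $|\pm\sqrt\mu\rangle$ have $c=e^{-2\mu}$. If a side channel also reveals each sign with probability u, then $c=(1-u)e^{-2\mu}$.

The protocol uses blocks of odd length L and a set of J levels, $\mathcal S=\{\pm1,\pm S_1,\dots,\pm S_k\}$.

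1. Each user independently marks each of n blocks as *test*, with probability p, or as *key*. The user draws a level uniformly from $\mathcal S$ for a test block and from $\{\pm1\}$ for a key block. The user then sends a uniformly random string of L signs whose sum is that level.
2. An honest relay extracts each user's uniform mode $L^{-1/2}\sum_l\hat a_l$ with a switch, delay lines and beam splitters. It interferes the two modes. It announces σ = ± if only detector σ clicks, and announces failure otherwise.
3. After all announcements, Alice discards each block with probability p. For the remaining blocks the users reveal their marks, and also their levels if both marks are *test*.
4. Each remaining successful block with two *key* marks gives a raw bit. Alice's bit is her level, and Bob's is σ times his level. Error correction, verification and privacy amplification follow.

Two obstacles must be overcome. The first is that Eve can identify many individual pulses. However, the key bit is a surplus of one sign in a randomly ordered string, so even a large fraction of the signs says little about it.

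The second is that an untrusted relay need not measure the uniform mode. We use the polynomial method [17] to constrain it. Up to known weights and a very small remainder, Eve's amplitudes are low-degree polynomials in the levels. The test blocks bound these polynomials at large levels, and interpolation then bounds the phase error at levels ±1.

Let $Y_\sigma(s,t)$ be the probability of announcement σ given levels s and t. Let Q and E be the gain and bit error rate of key blocks. In Methods we construct weights $b_\sigma(s,t)\ge0$ and a remainder τ, and prove a finite-key bound whose limit is the rate per pulse

$$R=\frac QL\big[1-H(e_{\rm ph})-fH(E)\big],\qquad e_{\rm ph}=\frac{\tau+\sum_{\sigma,s,t}b_\sigma(s,t)Y_\sigma(s,t)}{Q}\le\frac12. \tag{2}$$

Here H is the binary entropy and f is the error correction efficiency.

To evaluate (2), let the signal modes carry $|\pm\sqrt\mu\rangle$ and let both arms have transmittance η, including the relay's losses. For unequal arms, the relay attenuates the better one. With visibility V, detector σ receives Poissonian light of mean photon number

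$$\frac y4\,(s^2+t^2+2\sigma Vst),\qquad y=\frac{2\eta\mu}{L}, \tag{3}$$

and has dark count probability $p_d$. This model enters only the rates, not the security proof.

**Result 1 (any positive fidelity).** *Let $0<c<1$ and $0<\eta\mu\le1$. Take the least $k\ge5$ such that*

$$e^{ck}\ge4\times10^4L^2/(\eta\mu),$$

*where L is the least odd integer with $L\ge700k/c^2$. Set $S_i=9(2i-1)$. If $(1-V)/2+p_d/y\le0.02$ and $f\le1.2$, then*

$$R\ge0.4\,\eta\mu/L^2 .$$

*For fixed c and μ, $L=O(\ln(1/\eta))$, and hence $R=\Omega(\eta/\ln^2(1/\eta))$.*

In particular, a side channel that reveals 99% of the signs does not change the scaling.

**Result 2 (three pulses).** *Take $L=3$, $\mathcal S=\{\pm1,\pm3\}$, $\mu=\sqrt\eta/8$ and $c=1-2\mu$. For pure loss and $\eta\le10^{-4}$,*

$$R\ge0.0077\,\eta^{3/2}.$$

*This exceeds the repeaterless bound whenever $\eta\le2.5\times10^{-5}$, or about 46 dB per arm.*

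**Result 3 (separate measurements do not suffice).** *Suppose each user sends one of two coherent states whose amplitudes differ by $2\sqrt\mu$, with $\mu\le1$ and $\eta\le2^{-10}$. Suppose the honest relay measures the two pulses of each time slot separately from all other slots. Then, for any measurement and any public discussion, the rate secure against the relay is at most $2048\eta^2$. It is zero if a side channel reveals each sign with probability $u\le1/2$, where $u^2\ge256\eta\mu$.*

Result 3 covers the coherent-state implementations of refs. 9–12. The improvement therefore cannot be obtained by a better analysis of those protocols.

We note three limitations.

- The users need a common optical phase, as in twin-field QKD.
- Equation (1) excludes correlations between pulses, which ref. 13 allows.
- The constants in Result 1 are poor. At metropolitan loss with well-characterized sources, existing protocols remain faster.

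In conclusion, an untrusted star network can tolerate any fixed source leakage short of perfect distinguishability, while keeping nearly the rate scaling of a network with perfect sources. Whether the logarithmic factors can be removed remains open.

## Methods

**Reduction to qubits.** We use the source-mapping argument of ref. 9. Put $q=(1-c)/2$ and $|\psi_\pm\rangle=\sqrt{1-q}\,|0\rangle\pm\sqrt q\,|1\rangle$, so that $\langle\psi_+|\psi_-\rangle=c$.

By Uhlmann's theorem, $\varrho_{l,\pm}$ have purifications with real overlap $c'\ge c$. After attaching ancilla states of overlap $c/c'$, these are the images of $\psi_\pm$ under an isometry. Hence a channel turns $\psi_\pm$ into $\varrho_{l,\pm}$. We give this channel to Eve and assume that the users emit $\psi_\pm$.

Let $\rho_S$ be the average state of a block of level S, and write $\rho_{s,t}=\rho_s\otimes\rho_t$.

**A polynomial purification.** Let w count the qubits in state $|1\rangle$. Let $\Pi_S$ project onto the eigenvalue S of the sum of the Pauli X operators. Then

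$$\rho_S=\frac{\Gamma\Pi_S\Gamma}{\binom{L}{(L+S)/2}},\qquad\Gamma=2^{L/2}(1-q)^{(L-w)/2}q^{w/2}.$$

By Schur–Weyl duality, the L qubits split into sectors $r=0,\dots,(L-1)/2$ (ref. 18 gives the analogous decomposition for Boolean functions). Sector r is the symmetric subspace of $N=L-2r$ qubits, tensored with a multiplicity space of dimension $\binom Lr-\binom L{r-1}$. The symmetric subspace has a basis $|r,m\rangle$, $0\le m\le N$, on which $w=r+m$.

In sector r, $\Pi_S$ vanishes if $|S|>N$. Otherwise it projects onto the symmetric state of sum S, whose components are

$$2^{-N/2}\binom N{(N+S)/2}^{1/2}\binom Nm^{-1/2}K_{rm}(S).$$

Here $K_{rm}(S)$ is the coefficient of $z^m$ in $(1+z)^{(N+S)/2}(1-z)^{(N-S)/2}$. It is a Krawtchouk polynomial in S, of degree m and parity $(-1)^m$. Thus $\rho_S$ is purified by

$$\Psi(S)=\sum_r\sqrt{a_r(S)}\sum_m\kappa_{rm}K_{rm}(S)\,|r,m\rangle|I_r\rangle, \tag{4}$$

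where

$$a_r(S)=\prod_{l=0}^{r-1}\frac{(L-2l)^2-S^2}{4(L-2l)(L-2l-1)},\qquad\kappa_{rm}^2=\frac{4^r(1-q)^{L-r-m}q^{r+m}}{\binom{L-2r}{m}} .$$

The vector $|I_r\rangle$ is the unnormalized maximally entangled vector between the multiplicity space and a *shield* system kept by the user. Different sectors use orthogonal subspaces of the shield.

Split $\Psi=\Psi^e+\Psi^o$ according to the parity of m, so that $\Psi(-S)=\Psi^e(S)-\Psi^o(S)$. Define $\Phi(s,t)=\Psi(s)\otimes\Psi(t)$ and

$$F(S)=\Psi^o(S)\otimes\Psi^o(S)=\frac14\sum_{a,a'=\pm1}aa'\,\Phi(aS,a'S).$$

Write $[v]$ for $|v\rangle\langle v|$ with the shields traced out. For positive $\lambda_i$ and any operator C on the shields,

$$\Big[\sum_iv_i\Big]\le\Big(\sum_i\lambda_i\Big)\sum_i\frac{[v_i]}{\lambda_i},\qquad[Cv]\le\|C\|^2[v]. \tag{5}$$

The first inequality is Cauchy–Schwarz. For either σ and any ζ > 0, it gives

$$[F(S)]\le\frac{1+\zeta}8\Big(\sum_{aa'=\sigma}\rho_{aS,a'S}+\frac1\zeta\sum_{aa'=-\sigma}\rho_{aS,a'S}\Big). \tag{6}$$

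**Phase errors.** We follow the complementarity approach [19]. A key block is equivalent to preparing $|+\rangle\Psi^e(1)+|-\rangle\Psi^o(1)$ and measuring the first qubit in the basis conjugate to $|\pm\rangle$.

Suppose instead that both users measure in the basis $|\pm\rangle$, and call equal outcomes a phase error. The unnormalized state emitted together with a phase error is

$$\omega=[\Psi^e(1)\otimes\Psi^e(1)]+[F(1)].$$

Since $\Psi^e(1)\otimes\Psi^e(1)=\frac12\{\Phi(1,-\sigma)+\Phi(-1,\sigma)\}+\sigma F(1)$, equation (5) gives, for any ξ > 0,

$$\omega\le\frac{1+1/\xi}2(\rho_{1,-\sigma}+\rho_{-1,\sigma})+(2+\xi)[F(1)]. \tag{7}$$

Below we derive, for both values of σ, inequalities of the form

$$\omega\le\sum_{s,t}b_\sigma(s,t)\rho_{s,t}+T,\qquad0\le T\le b\sum_{s,t}\rho_{s,t},\qquad\operatorname{tr}T\le\tau, \tag{8}$$

with $0\le b_\sigma(s,t)\le b$ and $b\ge1$. This is a version of operator dominance [20].

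**Security against coherent attacks.** Assume (8). Fix $\gamma,\varepsilon\in(0,1)$, and put $B=bJ^2/p^3$ and $\Lambda=\ln(2/\varepsilon^2)$. Let W be $J^2/p^2$ times the sum of $b_\sigma(s,t)$ over the kept, successful blocks with two *test* marks.

The users fix $n_0$ and $W_0$ in advance, such that

$$M:=(1+\gamma)W_0+(1+\gamma)^2n\tau+5B\Lambda/\gamma\le n_0/2 .$$

They abort unless $W\le W_0$ and there are at least $n_0$ raw bits. They keep the first $n_0$ bits, disclose λ bits for error correction, and compare a two-universal hash of $\lceil\log_2(1/\varepsilon)\rceil$ bits. We claim that two-universal hashing to length

$$\ell=\big\lfloor n_0[1-H(M/n_0)]-\lambda-3\log_2(1/\varepsilon)-1\big\rfloor \tag{9}$$

gives a 4ε-secure key.

Let $\bar\rho$ be the average two-user block state. Since $\bar\rho\ge(p^2/J^2)\sum\rho_{s,t}$, we have $T/B\le p\bar\rho$. The discarded blocks contribute $p\bar\rho$ to the ensemble. We may therefore split them into a *flagged* part $T/B$ and a positive remainder, without changing Eve's view.

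Consider the virtual protocol in which all key qubits are measured in the basis $|\pm\rangle$. Each block then has a label i recording its type, flag and outcomes. The label comes with an unnormalized emitted state $\omega_i$, and $\sum_i\omega_i=\bar\rho$. For any attack, the announcement string **σ** and the first j labels have probability

$$\operatorname{tr}\big[O_{\boldsymbol\sigma}\,(\omega_{i_1}\otimes\cdots\otimes\omega_{i_j}\otimes\bar\rho^{\otimes(n-j)})\big],$$

with $O_{\boldsymbol\sigma}\ge0$. Given **σ** and the earlier labels, the probability of label $i_j$ is thus a positive linear functional of $\omega_{i_j}$.

Let $A_j$ indicate a phase error in a kept, successful block with two *key* marks. Let $D_j\in[0,B]$ be the contribution of block j to W, or B if the block is flagged. Equation (8) gives $\mathbb E A_j\le\mathbb E D_j$ for the conditional expectations. Also $A_jD_j=0$.

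With $\alpha=\gamma/(3B)$, we use $e^\alpha\le1+\alpha+\alpha^2$ and $e^{-x}\le1-x+x^2/2$ to obtain

$$\mathbb E\,e^{\alpha A_j-(1+\gamma)\alpha D_j}\le1+\alpha(1+\alpha)\,\mathbb EA_j-\alpha(1+\gamma/3)\,\mathbb ED_j\le1 .$$

Iterating and applying Markov's inequality, we find

$$\sum_jA_j\le(1+\gamma)\sum_jD_j+3B\Lambda/\gamma$$

except with probability $e^{-\Lambda}$.

The number of flags is binomial with mean at most $n\tau/B$, whatever Eve does. By the Chernoff bound, it exceeds $(1+\gamma)n\tau/B+\Lambda/\gamma$ with probability at most $e^{-\Lambda}$. Hence the probability of accepting with more than M phase errors is at most $\varepsilon^2$.

The remaining steps are standard [21]. On the subnormalized accepted state, the ε-smooth max-entropy of Alice's virtual outcomes given Bob's is at most $n_0H(M/n_0)$. By the entropic uncertainty relation, the ε-smooth min-entropy of her raw key given Eve is at least $n_0[1-H(M/n_0)]$. After subtracting the disclosed bits, leftover hashing gives secrecy error at most 3ε. Verification gives correctness error at most ε. This proves (9). The errors of different sessions add by composability.

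For an honest relay, W and the number of raw bits are sums of independent bounded variables. They concentrate once $n\gg B\Lambda/Q$. Letting $n\to\infty$ and then $p,\gamma\to0$ gives (2).

**Proof of Result 1.** Put $r_*=(1/2-c/4)L$. Call a component $(r,m;r',m')$ of the two-user state *good* if $r,r'\le r_*$ and $m,m'\le k$.

*Interpolation.* By (4), a good component of $F(S)$ equals $\sqrt{a_r(S)a_{r'}(S)}$ times a fixed vector times a polynomial $P(S)$. This polynomial is a product of two odd polynomials and has degree at most 2k. So $P(S)/S^2$ is a polynomial of degree below k in $S^2$. Lagrange interpolation gives

$$P(1)=\sum_{i=1}^k\ell_iP(S_i),\qquad\ell_i=\frac1{S_i^2}\prod_{j\ne i}\frac{S_j^2-1}{S_j^2-S_i^2}.$$

Since $S_j^2-S_i^2=324(j-i)(j+i-1)$,

$$\prod_{j\ne i}\frac{S_j^2}{|S_j^2-S_i^2|}=\frac{4k}{2i-1}\left[4^{-k}\binom{2k}k\right]^2\prod_{j=1}^{i-1}\frac{k-j}{k+j}\le\frac{4\,e^{-i(i-1)/k}}{\pi(2i-1)}. \tag{10}$$

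We used $4^{-k}\binom{2k}k\le(\pi k)^{-1/2}$ and $(1-x)/(1+x)\le e^{-2x}$.

For $r\le r_*$, each factor of $a_r$ has $L-2l\ge cL/2$. Moreover, $S_i<18k$ implies $4S_i^2/(cL)^2<0.003$. Therefore $a_r(S_i)>0$, and

$$\frac{a_r(1)}{a_r(S_i)}\le\Big(1-\frac{4S_i^2}{c^2L^2}\Big)^{-L/2}\le\exp\frac{2.02\,S_i^2}{c^2L}\le\exp\frac{(2i-1)^2}{4k}. \tag{11}$$

Let $C_i$ be the shield operator that multiplies sector $(r,r')$ by

$$\ell_i\sqrt{\frac{a_r(1)a_{r'}(1)}{a_r(S_i)a_{r'}(S_i)}}$$

if $r,r'\le r_*$, and by zero otherwise. Then

$$F(1)=\sum_iC_iF(S_i)+\Delta,$$

where Δ has no good component. The decay in (10) cancels the growth in (11):

$$\|C_i\|\le d_i:=\frac{4\,e^{1/(4k)}}{81\pi(2i-1)^3}.$$

Using $\sum_i(2i-1)^{-2}\le\pi^2/8$ and $k\ge5$, we obtain

$$G:=\sum_id_iS_i\le\frac\pi{18}e^{1/20}<0.184,\qquad\sum_id_i<0.021 .$$

*The remainder.* For every string of signs, w is binomial with parameters L and q. Since $r\le w$ and $r_*=qL+cL/4$, Hoeffding's inequality gives

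$$\Pr[r>r_*]\le e^{-c^2L/8}\le e^{-ck}.$$

For uniformly random strings, the block state is proportional to $z^w$, with $z=q/(1-q)\le e^{-2c}$. In each sector m is then a truncated geometric variable, so $\Pr[m>k]\le e^{-2ck}$.

A uniform string has sum $S\in\mathcal S$ with probability at least $e^{-S^2/L}/(L+1)\ge e^{-ck}/(L+1)$. Under $\rho_S$, therefore, $\Pr[m>k]\le(L+1)e^{-ck}$.

It follows that the part of $\Phi(S,S)$ that is not good has squared norm at most $2(L+2)e^{-ck}$. The same holds for its projection $F(S)$. Thus

$$\|\Delta\|^2\le2(1.021)^2(L+2)e^{-ck}.$$

*The operator inequality.* Take ξ = 1 in (7) and apply (5) twice:

$$\omega\le\rho_{1,-\sigma}+\rho_{-1,\sigma}+3.3\,G\sum_i\frac{d_i}{S_i}[F(S_i)]+33[\Delta]. \tag{12}$$

Inserting (6) with ζ = 1/7 gives (8), with $T=33[\Delta]$. Applying (5) to $\Delta=F(1)-\sum_i C_iF(S_i)$, and (6) with ζ = 1, shows that b = 9 suffices. By the choice of k,

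$$\tau=33\|\Delta\|^2\le70Le^{-ck}<0.001\,y .$$

*The rate.* By (3) and the noise condition, $Y_\sigma(aS,a'S)$ is at most $1.02\,yS^2$ if $aa'=\sigma$, and at most $0.02\,yS^2$ otherwise. Since $L\ge3500$, we also have $Q\ge ye^{-y}(1-p_d)^2\ge0.999\,y$.

Summing (12) over both announcements gives

$$Qe_{\rm ph}\le\Big[0.08+3.3\,G^2\cdot\tfrac27\,(2\cdot1.02+14\cdot0.02)+0.001\Big]y<0.1551\,y .$$

Hence $e_{\rm ph}<0.156$ and $E<0.0201$. Then $1-H(0.156)-1.2H(0.0201)>0.204$, and (2) gives $R\ge0.4\,\eta\mu/L^2$. For fixed c, μ, p, γ and ε, a constant fraction of this rate is reached with $n=O(\eta^{-1}\ln^3(1/\eta))$ blocks. ∎

**Proof of Result 2.** Here $q=\mu$, which is allowed because $e^{-2\mu}\ge1-2\mu$. Put $v_1^2=q(1-q)^2/3$ and $v_3^2=q^3$.

By (4), the sector-0 part of $\Psi^o(1)$ is $v_1|0,1\rangle-v_3|0,3\rangle$. Its sector-1 part has squared norm $v_*^2=\frac83q^2(1-q)$. The vector $\Psi^o(3)=3v_1|0,1\rangle+v_3|0,3\rangle$ lies entirely in sector 0. Therefore

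$$F(1)=\tfrac19F(3)+\Delta_0+\Delta_1,$$

where $\Delta_0$ lies in sector (0,0) and $\Delta_1$ lies in the other sectors. Their norms are

$$\|\Delta_0\|^2=\tfrac{32}9v_1^2v_3^2+\tfrac{64}{81}v_3^4\le(1.1\,q^2)^2,$$

$$\|\Delta_1\|^2=2(v_1^2+v_3^2)v_*^2+v_*^4=\tfrac{16}9q^3(1-q)(1+2q).$$

Different sectors are orthogonal on the shields. So for any χ > 0,

$$[F(1)]\le\tfrac{1+\chi}{81}[F(3)]+(1+1/\chi)[\Delta_0]+[\Delta_1].$$

Together with (6) and (7), this has the form (8). The constant b is finite by (5), because both remainders are shield operators applied to $F(1)$ and $F(3)$.

For pure loss, the yields with $aa'=-\sigma$ vanish, so E = 0 and ξ and ζ may be taken arbitrarily small. Also $Y_\sigma(3a,3a')\le9y$ and $Q=1-e^{-y}$, with $y=\eta^{3/2}/12$. After optimizing χ, $e_{\rm ph}$ comes arbitrarily close to a value at most

$$\frac2Q\Big[\big(\sqrt{y/18}+\|\Delta_0\|\big)^2+\|\Delta_1\|^2\Big]\le\frac yQ\Big[2\Big(\frac1{\sqrt{18}}+0.06\,\eta^{1/4}\Big)^2+\frac{1+q}{12}\Big].$$

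For $\eta\le10^{-4}$ this is below 0.2003. Since $1-H(0.2003)>0.2774$, equation (2) gives $R\ge0.0077\,\eta^{3/2}$. For $\eta\le2.5\times10^{-5}$ this is at least $1.54\,\eta^2$, whereas $-\log_2(1-\eta^2)<1.45\,\eta^2$. ∎

**Proof of Result 3.** The two states arriving from one user have squared overlap $1-\delta$, where $\delta=1-e^{-4\eta\mu}\le4\eta\mu$. Their difference has trace norm $2\sqrt\delta$. Let $P(g|x,x')$ be the distribution of the relay's outcome in one slot, given the two signs. Since Eve knows g, we may treat it as public.

Let $U_A$ and $U_B$ be the users' private randomness, and let Z be the public record. Asymptotically, the key length is at most $I(U_A;U_B|Z)$ [22]. This quantity starts at zero, and the users' public messages do not increase it. One outcome increases it by at most $I(U_A;g|U_B,Z)$, which is bounded by the largest capacity of the channel $x\mapsto g$ at fixed $x'$.

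The Bhattacharyya coefficient β of this channel is at least $\sqrt{1-\delta}$, by monotonicity of fidelity. For uniform x, the inequality $1-H(\frac{1-t}2)\le t^2$ and Jensen's inequality bound the mutual information by $1-\beta^2\le\delta$. By concavity, any other prior gives at most twice as much. Hence

$$R\le2\delta\le8\eta\mu. \tag{13}$$

Now suppose Eve learns each sign independently with probability $u\le1/2$, where $u^2\ge256\eta\mu$, so that $u\ge8\sqrt\delta$. Define $D_g=\sum_{x,x'}xx'P(g|x,x')$. Then $\sum_g|D_g|\le(2\sqrt\delta)^2=4\delta$.

For each g, remove a total weight $|D_g|$ from the heavier diagonal of the 2×2 table $P(g|\cdot,\cdot)$, keeping its entries nonnegative. What remains is a sum of a function of x and a function of x′. Subtracting their minima, we can write

$$P(g|x,x')=P_0(g)+P_A(g|x)+P_B(g|x')+P_{AB}(g|x,x'),$$

with all four terms nonnegative. The mass of $P_{AB}$ is at most $4\delta\le u^2$. The masses of $P_A$ and $P_B$ are each at most $2\sqrt\delta+4\delta\le u(1-u)$.

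Transfer suitable multiples of $P_0$ to the other three terms, so that the four masses become exactly $(1-u)^2$, $u(1-u)$, $u(1-u)$ and $u^2$. Eve can then sample g with the honest distribution, using only the signs she has learned. Her information is equivalent to public messages from the users, so $I(U_A;U_B|Z)$ stays zero and R = 0.

Even without a side channel, unambiguous state discrimination succeeds with probability $1-e^{-2\mu}\ge\min(\mu,1/2)$. The choice $u=\min(\mu,1/2)$ meets the condition above whenever $\mu\ge256\eta$. For smaller μ, equation (13) gives $R\le2048\eta^2$. ∎
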